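\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title[Averaging for $k$-Unary CRNs]{A Short Proof of the Averaging Principle for $k$-Unary Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stochastic mass-action networks in which each species $S_i$ appears in a single complex $k_iS_i$, with external inputs of order $N$. Each value of $k_i$ has its own timescale. Laurence and Robert proved that, as $N$ goes to infinity, the scaled species with $k_i{=}1$ and the occupation measure of the others have a deterministic limit. We give a short, self-contained proof of their theorem which treats all the timescales at once. Dynkin's formula is applied to a smoothed distance between each coordinate and its limit, and the resulting inequalities are added with mean hitting times as weights. No tightness argument, coupling or induction on the timescales is needed. The proof also gives an error bound of order $N^{-1/(2\max k_i)}$, up to a term due to the initial state.
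\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}
In a stochastic chemical reaction network (CRN), the numbers of molecules of $n$ species $S_1,\ldots,S_n$ form a Markov jump process on $\N^n$. Under the law of mass action the jump rates are polynomials in the state. When their degrees differ, the coordinates may have different orders of magnitude and move at very different speeds. An averaging principle describes the slow coordinates by replacing the fast ones with their local equilibrium.

\subsection{$k$-Unary Networks and Their Timescales}
The $k$-unary CRNs of Laurence and Robert~\cite{LR} have the reactions
\[
\emptyset\xrightharpoonup{N\kappa_{0i}}k_iS_i,\qquad
k_iS_i\xrightharpoonup{\kappa_{ij}}k_jS_j,\qquad
k_iS_i\xrightharpoonup{\kappa_{i0}}\emptyset,
\]
where the $k_i$ are positive integers and $N$ is large. The flow through each complex is of order $N$. The number of molecules of $S_i$ is therefore of order $N^{1/k_i}$, and it relaxes in a time of order $N^{1/k_i-1}$. The species with $k_i{=}1$ are slow, and the others are fast, with as many speeds as there are distinct values of $k_i$.

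The main result of~\cite{LR}, Theorem~4 there, states that the slow species follow an ODE in the limit, and that the occupation measure of the fast species concentrates on the solution of a system of flow balance equations. Our purpose is to give a simpler proof of it.

\subsection{Literature}
The usual route to an averaging principle for jump processes is due to Kurtz~\cite{Kurtz}: one proves that the occupation measures are tight, and then identifies their limit points. For CRNs, see Ball et al.~\cite{Ball} and Kang and Kurtz~\cite{KK}, and see Enger and Pfaffelhuber~\cite{EP} for an approach by perturbed test functions.

The proof in~\cite{LR}, the only earlier one that we know of, takes the first route. Couplings with generalized $M/M/\infty$ queues and hitting time estimates for the $M/M/1$ queue confine the scaled process to a compact subset of the open orthant. This gives tightness. The limit points are shown to satisfy a family of functional equations. These are solved by induction on the timescales, each step using a relative entropy, a convexity argument and a reduction of the matrix of rates.

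We rely instead on an idea from the theory of deterministic compartmental systems, namely that monotone flows between compartments contract the $\ell^1$ distance. See Maeda et al.~\cite{MKO}, Lemma~1 of Como et al.~\cite{CLS} and, for weighted norms, Coogan~\cite{Coogan}. It is a finite-dimensional analogue of Kru\v{z}kov's $L^1$ contraction~\cite{Kruzkov}. Smoothing the absolute value in order to control a noise term goes back to Yamada and Watanabe~\cite{YW}. We use Huber's function~\cite{Huber}, with a width equal to the square root of the mesh, as in Kuznetsov's error estimates~\cite{Kuznetsov}. The contribution of this paper is to show that these classical devices give the theorem of~\cite{LR} in one step. None of the results quoted in this section is used in the proof.

\subsection{Outline of the Paper}
The following computation motivates the argument. Let $\kappa_i^+$ be the sum of the rate constants of the reactions consuming $S_i$. Without noise, the scaled network would obey
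\[
\theta_i\dot{u}_i=\kappa_{0i}+\sum_{j\ne i}\kappa_{ji}u_j^{k_j}-\kappa_i^+u_i^{k_i},
\qquad \theta_i=\frac{N^{1/k_i-1}}{k_i}.
\]
If $u$ and $v$ are two non-negative solutions, then $u_i{-}v_i$ and $u_i^{k_i}{-}v_i^{k_i}$ have the same sign. With suitable positive weights $w_i$, independent of $N$, this gives
\[
\frac{\diff}{\diff t}\sum_i w_i\theta_i|u_i-v_i|\le-\sum_i\left|u_i^{k_i}-v_i^{k_i}\right|.
\]
The timescales $\theta_i$ do not appear on the right-hand side. After integration in time, all the species are thus controlled together, whatever their speeds.

Section~\ref{ModelSec} defines the model and states the theorem. Section~\ref{LASec} constructs the weights and the limit. Section~\ref{EstSec} proves a stochastic version of the above inequality, and Section~\ref{ProofSec} deduces the theorem from it.

\section{Stochastic Model}\label{ModelSec}

\subsection{The Network and Notations}
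Let $I=\{0,\ldots,n\}$ and $I^*=\{1,\ldots,n\}$; the index $0$ stands for the complex $\emptyset$. We are given integers $k_i\ge1$, $i\in I^*$, and the jump rates $\kappa_{ij}$, $i\ne j$, of an \emph{irreducible} continuous time Markov chain $(\xi(t))$ on $I$. We set $\kappa_{ii}=0$ and
\[
\kappa_i^+=\sum_{j\in I}\kappa_{ij},\qquad K=\max_{i\in I^*}k_i.
\]
The sets of slow and fast indices, either of which may be empty, are
\[
I_s=\{i\in I^*:k_i=1\},\qquad I_f=\{i\in I^*:k_i\ge2\}.
\]
For $m\in\N$, let $m^{(k)}=m(m{-}1)\cdots(m{-}k{+}1)$, which vanishes if $m<k$. The $\ell^1$ norm of a vector is denoted by $\|\cdot\|$, and $(e_i)$ is the canonical basis of $\R^n$.

\begin{definition}
The $k$-unary CRN is the Markov process $(X_N(t))=(X_i^N(t))$ on $\N^n$ whose transitions are, for $i,j\in I^*$,
\[
m\longrightarrow
\begin{cases}
m+k_ie_i&\text{at rate } N\kappa_{0i},\\
m-k_ie_i+k_je_j&\text{at rate } \kappa_{ij}m_i^{(k_i)},\\
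m-k_ie_i&\text{at rate } \kappa_{i0}m_i^{(k_i)}.
\end{cases}
\]
Its scaled version $(\Xb_N(t))$ and its occupation measure $\Lambda_N$ are given by
\[
\Xb_i^N(t)=\frac{X_i^N(t)}{N^{1/k_i}},\qquad
\croc{\Lambda_N,g}=\int_0^{+\infty}g\left(t,\Xb_N(t)\right)\diff t,
\]
for $g$ continuous with compact support in $\R_+\times\R_+^n$.
\end{definition}

In~\cite{LR} this process is written as the solution of an SDE driven by Poisson processes; only its law matters here. As in that reference, the initial state is deterministic and
\begin{equation}\label{Init}
\lim_{N\to+\infty}\Xb_N(0)=(\alpha_i)\in(0,+\infty)^n.
\end{equation}

\subsection{Martingales}\label{MartSec}
The quantity $\sum_iX_i^N(t)/k_i$ increases only at external arrivals, and then by one. On $[0,T]$ it is therefore bounded by its initial value plus a Poisson variable with mean $N\kappa_0^+T$. Hence the process does not explode and, for fixed $N$, the variable $\sup_{t\le T}\|X_N(t)\|$ has moments of all orders.

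Since the rates are polynomials, Dynkin's formula applies in the following form. Let $\mathcal{Q}_N$ be the generator, and let $f(t,m)$ be of class $\mathcal{C}^1$ in $t$, with $f$ and $\partial_tf$ bounded by a polynomial in $m$ on $[0,T]$. Then
\[
f(t,X_N(t))-f(0,X_N(0))-\int_0^t(\partial_sf+\mathcal{Q}_Nf)(s,X_N(s))\diff s,\qquad t\le T,
\]
is a square integrable martingale. Its previsible increasing process is the time integral of the squared jumps of $f$, weighted by their rates.

\subsection{The Convergence Result}
For $y\in(0,+\infty)^{I_s}$, consider the system in the unknown $L(y)=(L_i(y),i\in I_f)$,
\begin{equation}\label{Syst}
\kappa_i^+L_i(y)^{k_i}=\kappa_{0i}+\sum_{j\in I_s}\kappa_{ji}y_j+\sum_{j\in I_f}\kappa_{ji}L_j(y)^{k_j},\qquad i\in I_f,
\end{equation}
and the ODE
\begin{equation}\label{ODE}
\dot{x}_i=\kappa_{0i}+\sum_{j\in I_s}\kappa_{ji}x_j+\sum_{j\in I_f}\kappa_{ji}L_j(x)^{k_j}-\kappa_i^+x_i,\qquad x_i(0)=\alpha_i,\quad i\in I_s.
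\end{equation}
Proposition~\ref{LimProp} below shows that each has a unique positive solution. Define
\[
\ell_i(t)=\begin{cases}x_i(t),&i\in I_s,\\ L_i(x(t)),&i\in I_f,\end{cases}
\qquad\qquad
\croc{\Lambda_\infty,g}=\int_0^{+\infty}g(t,\ell(t))\diff t.
\]

\begin{theorem}\label{Main}
Under Condition~\eqref{Init},
\begin{equation}\label{Conv}
\lim_{N\to+\infty}\left(\left(\Xb_i^N(t),i\in I_s\right),\Lambda_N\right)=\left((x(t)),\Lambda_\infty\right)
\end{equation}
in probability, hence in distribution, for the uniform convergence on compact time intervals and the vague convergence of measures. Moreover, for $T>0$ there is a constant $C$ such that, for all large $N$,
\begin{equation}\label{Rate}
\sum_{i\in I_s}\E\left(\sup_{t\le T}\left|\Xb_i^N(t)-x_i(t)\right|\right)+\E\left(\int_0^T\left\|\Xb_N(t)-\ell(t)\right\|\diff t\right)\le C\rho_N,
\end{equation}
where
\[
\rho_N=N^{-1/(2K)}+\sum_{i\in I_s}\left|\Xb_i^N(0)-\alpha_i\right|+\sum_{i\in I_f}\frac{X_i^N(0)}{N}.
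\]
\end{theorem}

Relation~\eqref{Conv} is the theorem of Laurence and Robert; the bound~\eqref{Rate} is a by-product of our proof. Condition~\eqref{Init} is used only to ensure that $\alpha_i>0$ for $i\in I_s$ and that $\rho_N\to0$, so the fast species may start from any state of size $o(N)$. We neither use nor reprove the pathwise bounds on the fast species which are an intermediate step of~\cite{LR}.

\section{Some Linear Algebra}\label{LASec}
For $J\subset I^*$ and $i,j\in J$, let $G_J(j,i)$ be the mean time that the chain $(\xi(t))$, started at $j$, spends at $i$ before leaving $J$. It is finite, because the chain is irreducible on a finite set and $0\notin J$. Conditioning on the first jump gives
\begin{equation}\label{Green}
\kappa_j^+G_J(j,i)-\sum_{p\in J}\kappa_{jp}G_J(p,i)=\ind{i=j}.
\end{equation}
In other words, $G_J$ is the inverse of the matrix $(\kappa_j^+\ind{i=j}-\kappa_{ji})_{j,i\in J}$.

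Our weights are the mean hitting times of $0$, that is, $w_j=\sum_{i\in I^*}G_{I^*}(j,i)\ge0$. Summing Relation~\eqref{Green} over $i$ yields
\begin{equation}\label{Weights}
\kappa_j^+w_j-\sum_{p\in I^*}\kappa_{jp}w_p=1,\qquad j\in I^*.
\end{equation}

\begin{proposition}\label{LimProp}
The system~\eqref{Syst} has a unique positive solution, and the ODE~\eqref{ODE} has a unique solution on $\R_+$, which is positive. The functions $\ell_i$ are positive and of class $\mathcal{C}^1$ on $\R_+$, and $z_i=\ell_i^{k_i}$ satisfies
\begin{equation}\label{Balance}
\kappa_{0i}+\sum_{j\in I^*}\kappa_{ji}z_j-\kappa_i^+z_i=\ind{i\in I_s}\dot{\ell}_i,\qquad i\in I^*.
\end{equation}
\end{proposition}

\begin{proof}
Put $b_j(y)=\kappa_{0j}+\sum_{p\in I_s}\kappa_{pj}y_p$. The system~\eqref{Syst} is linear in the variables $L_i(y)^{k_i}$ and, by Relation~\eqref{Green}, it is equivalent to
\begin{equation}\label{Affine}
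L_i(y)^{k_i}=\sum_{j\in I_f}b_j(y)G_{I_f}(j,i),\qquad i\in I_f.
\end{equation}
The terms of this sum are non-negative, and one of them is positive. Indeed, take a path of the chain from $0$ to $i$, and let $j$ be the state which follows its last visit outside $I_f$. Then $b_j(y)>0$ and $G_{I_f}(j,i)>0$.

The right-hand side of~\eqref{Affine} is affine in $y$. Substituting it into~\eqref{ODE} gives an affine ODE with constant coefficients, which has a unique solution on $\R_+$. As long as all its coordinates are positive, we have $\dot{x}_i\ge-\kappa_i^+x_i$, and so $x_i(t)\ge\alpha_i\exp(-\kappa_i^+t)$. There is thus no first time at which a coordinate vanishes. By~\eqref{Affine} the functions $\ell_i$ are then positive and $\mathcal{C}^1$, and Relation~\eqref{Balance} restates~\eqref{Syst} and~\eqref{ODE}.
\end{proof}

\section{An Estimate of the Reaction Rates}\label{EstSec}
From now on $T>0$ is fixed, $t\in[0,T]$ and $N\ge K^{2K}$. The letter $C$ denotes a constant which may change from line to line, and which depends only on $T$, $(\kappa_{ij})$, $(k_i)$ and $(\alpha_i,i\in I_s)$. By Proposition~\ref{LimProp}, the functions $\ell_i$, $1/\ell_i$ and $|\dot{\ell}_i|$ are bounded on $[0,T]$ by such a constant. The dependence on $N$ and $t$ is mostly omitted. Let
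\[
\delta=N^{-1/(2K)},\qquad h_i=k_iN^{-1/k_i},\qquad \theta_i=\frac{1}{Nh_i},
\]
so that
\begin{equation}\label{Scales}
h_i\le K\delta^2\le\delta\le1,\qquad
\theta_i=1\ \text{ for } i\in I_s,\qquad
\theta_i\le N^{-1/2}\le\delta\ \text{ for } i\in I_f.
\end{equation}
We introduce the scaled mass-action term and two errors, one on the state and one on the rate:
\[
Y_i=\frac{(X_i^N)^{(k_i)}}{N},\qquad U_i=\Xb_i^N-\ell_i,\qquad D_i=Y_i-z_i.
\]
The coordinate $\Xb_i^N$ jumps by $h_i$ at rate $NA_i$ and by $-h_i$ at rate $NB_i$, where
\[
A_i=\kappa_{0i}+\sum_{j\in I^*}\kappa_{ji}Y_j,\qquad B_i=\kappa_i^+Y_i.
\]
Relation~\eqref{Balance} and the boundedness of $(z_i)$ give
\begin{equation}\label{Drift}
A_i-B_i=\ind{i\in I_s}\dot{\ell}_i+\sum_{j\in I^*}\kappa_{ji}D_j-\kappa_i^+D_i,
\qquad A_i+B_i\le C(1+\|D\|).
\end{equation}

\subsection{A Smoothed Absolute Value}
Let $\phi(u)=u^2/(2\delta)$ for $|u|\le\delta$, and $\phi(u)=|u|-\delta/2$ otherwise. Then $0\le\phi(u)\le|u|$ and $|\phi'|\le1$, and $\phi'(u)$ is the sign of $u$ when $|u|\ge\delta$. Since $\phi'$ is $(1/\delta)$-Lipschitz,
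\begin{equation}\label{Taylor}
\phi(u+h)-\phi(u)\le h\phi'(u)+\frac{h^2}{2\delta},\qquad u,h\in\R.
\end{equation}
The next lemma says that the two errors have the same sign unless both are small.

\begin{lemma}\label{SignLem}
For $i\in I^*$,
\[
|U_i|\le\delta+C|D_i|\qquad\text{and}\qquad \phi'(U_i)D_i\ge|D_i|-C\delta.
\]
\end{lemma}

\begin{proof}
For $m\in\N$ we have $\max(m{-}k,0)\le(m^{(k)})^{1/k}\le m$. Hence $V_i=Y_i^{1/k_i}-\ell_i$ satisfies $|V_i-U_i|\le h_i\le\delta$. Furthermore,
\[
D_i=V_i\sum_{p=0}^{k_i-1}Y_i^{p/k_i}\,\ell_i^{\,k_i-1-p}.
\]
This sum is at least $\ell_i^{k_i-1}\ge1/C$, which proves the first inequality. It is at most $C$ when $|V_i|\le2$.

If $|U_i|\ge\delta$, then $U_iV_i\ge0$, so that $\phi'(U_i)D_i=|D_i|$. If $|U_i|<\delta$, then $|V_i|\le2\delta$, so that $|D_i|-\phi'(U_i)D_i\le2|D_i|\le C\delta$.
\end{proof}

\subsection{The Main Estimate}
Let
\[
\Delta_i=\E\left(\int_0^T|D_i(t)|\diff t\right),\qquad \Delta=\sum_{i\in I^*}\Delta_i.
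\]
These quantities are finite for each $N$, by Section~\ref{MartSec}.

\begin{proposition}\label{KeyProp}
For all large $N$, we have $\Delta\le C\rho_N$.
\end{proposition}

\begin{proof}
Fix $i\in I^*$. Dynkin's formula for $\phi(U_i(t))$, multiplied by $\theta_i=1/(Nh_i)$, reads
\begin{equation}\label{Dynkin}
\theta_i\,\E\big(\phi(U_i(T))\big)-\theta_i\,\phi(U_i(0))=\E\left(\int_0^T\Gamma_i(t)\diff t\right),
\end{equation}
with
\[
\Gamma_i=A_i\frac{\phi(U_i{+}h_i)-\phi(U_i)}{h_i}+B_i\frac{\phi(U_i{-}h_i)-\phi(U_i)}{h_i}-\theta_i\phi'(U_i)\dot{\ell}_i.
\]
We have
\begin{align*}
\Gamma_i&\le\phi'(U_i)\left(A_i-B_i-\theta_i\dot{\ell}_i\right)+\frac{h_i}{2\delta}(A_i+B_i)\\
&\le\phi'(U_i)\Big(\sum_{j\in I^*}\kappa_{ji}D_j-\kappa_i^+D_i\Big)+C\delta(1+\|D\|)\\
&\le\sum_{j\in I^*}\kappa_{ji}|D_j|-\kappa_i^+|D_i|+C\delta(1+\|D\|).
\end{align*}
The first line is Relation~\eqref{Taylor}. The second follows from Relations~\eqref{Drift} and~\eqref{Scales}: the terms in $\dot{\ell}_i$ cancel if $i\in I_s$, we have $|\theta_i\dot{\ell}_i|\le C\delta$ if $i\in I_f$, and $h_i/\delta\le K\delta$ in both cases. The third uses $|\phi'|\le1$ and Lemma~\ref{SignLem}.

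The left-hand side of~\eqref{Dynkin} is at least $-\theta_i|U_i(0)|$. For $i\in I_s$, the quantity $\theta_i|U_i(0)|$ equals $|\Xb_i^N(0)-\alpha_i|$, and for $i\in I_f$ it is at most $X_i^N(0)/N+\delta\ell_i(0)$. It is thus at most $C\rho_N$. Since $\delta\le\rho_N$, we obtain
\[
\kappa_i^+\Delta_i-\sum_{j\in I^*}\kappa_{ji}\Delta_j\le C\rho_N+C\delta\Delta,\qquad i\in I^*.
\]
Multiply this inequality by $w_i$ and sum over $i$. By Relation~\eqref{Weights}, the coefficient of each $\Delta_j$ on the left is $1$, and therefore
\[
\Delta\le C\rho_N+C\delta\Delta.
\]
As $\Delta$ is finite, the claim follows as soon as $C\delta\le1/2$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{ProofSec}

\subsection{The Slow Processes}
For $i\in I_s$, Dynkin's formula and Relation~\eqref{Drift} give
\[
U_i(t)=U_i(0)+\int_0^t\Big(\sum_{j\in I^*}\kappa_{ji}D_j(s)-\kappa_i^+D_i(s)\Big)\diff s+M_i(t),
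\]
where $(M_i(t))$ is a martingale with
\[
\E\left(M_i(T)^2\right)=\frac1N\,\E\left(\int_0^T(A_i+B_i)\diff t\right)\le\frac{C(1+\Delta)}{N}\le C\delta^2(1+\Delta)^2.
\]
By Doob's inequality and Proposition~\ref{KeyProp},
\begin{equation}\label{Slow}
\E\left(\sup_{t\le T}|U_i(t)|\right)\le|U_i(0)|+C\Delta+C\delta(1+\Delta)\le C\rho_N.
\end{equation}

\subsection{The Occupation Measure}
The first inequality of Lemma~\ref{SignLem} and Proposition~\ref{KeyProp} give
\begin{equation}\label{All}
\E\left(\int_0^T\|U(t)\|\diff t\right)\le nT\delta+C\Delta\le C\rho_N.
\end{equation}
Relations~\eqref{Slow} and~\eqref{All} prove~\eqref{Rate}.

Let $g$ be bounded and uniformly continuous on $[0,T]\times\R_+^n$. For $\eps>0$ there is a constant $c_\eps$ such that $|g(t,u)-g(t,v)|\le\eps+c_\eps\|u-v\|$ for all $t$, $u$ and $v$. By~\eqref{All},
\[
\E\left|\int_0^Tg\left(t,\Xb_N(t)\right)\diff t-\int_0^Tg(t,\ell(t))\diff t\right|\le\eps T+c_\eps C\rho_N.
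\]
Under Condition~\eqref{Init} we have $\rho_N\to0$, so the left-hand side tends to $0$. Since $T$ is arbitrary, $\croc{\Lambda_N,g}$ converges to $\croc{\Lambda_\infty,g}$ in $L^1$ for every continuous $g$ with compact support in $\R_+\times\R_+^n$. This includes, after extension by $0$, the functions with compact support in $\R_+\times(0,+\infty)^n$ considered in~\cite{LR}.

The vague topology is metrized by countably many test functions, so $\Lambda_N$ converges to $\Lambda_\infty$ in probability. By~\eqref{Slow}, the slow coordinates converge in probability, uniformly on compact intervals. Convergence in probability of both components gives that of the pair, which is Relation~\eqref{Conv}.\qed

\end{document}
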